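\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\CC}{\mathbb C}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}

\begin{document}

\title[A short proof of the non-tempered branching law]
{A short proof of the non-tempered Gan-Gross-Prasad branching law for general linear groups (non-Archimedean case)}
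\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Chan's theorem that, over a non-Archimedean local field, an Arthur type representation of $\GL_n$ is a quotient of an Arthur type representation of $\GL_{n+1}$ exactly when their parameters are relevant. Necessity is reduced to one identity for Speh representations with two segments. Sufficiency is obtained from a one-parameter unramified twist and a comparison of central characters.
\end{abstract}

\maketitle

\section{Introduction}

The conjectures of Gross-Prasad \cite{GP92} and Gan-Gross-Prasad \cite{GGP12} describe the restriction of representations with generic parameters. For general linear groups the answer goes back to Jacquet, Piatetski-Shapiro and Shalika \cite{JPSS83}: every irreducible generic representation of $\GL_n$ is a quotient of every irreducible generic representation of $\GL_{n+1}$.

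In \cite{GGP20}, Gan-Gross-Prasad proposed a branching law for representations of Arthur type. For general linear groups over a non-Archimedean field, Gurevich \cite{Gu22} showed that their condition is necessary, and Chan \cite{Ch22} proved the whole conjecture. Pattanayak \cite{Pa25} later deduced it from Chan's general quotient branching law \cite{Ch22b}, and Boisseau \cite{Bo25} proved sufficiency in characteristic zero using residues of zeta integrals. For Archimedean fields see \cite{CC25, Bo25}, and for classical groups see \cite{CCW26}. The aim of this paper is to prove both directions of Chan's theorem directly from the classical results of Bernstein, Zelevinsky and Tadi\'c.

\subsection{The non-tempered branching law}

Let $F$ be a non-Archimedean local field of any characteristic. Put $G_n=\GL_n(F)$, embedded in $G_{n+1}$ as the upper left block, and $\nu=|\det|_F$. An Arthur parameter for $G_n$ is an $n$-dimensional representation
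\[ M_A=\bigoplus_{d\geq 0} M_d\otimes \Sym^d(\CC^2) \]
of $WD_F\times \mathrm{SL}_2(\CC)$, where $WD_F$ is the Weil-Deligne group and each $M_d$ is a tempered Langlands parameter, possibly zero. We write $\pi_M$ for the irreducible representation of $G_n$ with Langlands parameter $\bigoplus_d\bigoplus_{i=0}^d M_d\otimes|\cdot|^{d/2-i}$. Such representations are said to be of Arthur type.

\begin{definition}[\cite{GGP20}] \label{def relevant}
Arthur parameters $M_A$ and $N_A$ are {\it relevant} if, for some tempered parameters $M_d^{\pm}$ (possibly zero) and with the convention $\Sym^{-1}(\CC^2)=0$,
\begin{align*}
M_A&=\bigoplus_{d\geq 0} M_d^+\otimes\Sym^d(\CC^2)\ \oplus\ \bigoplus_{d\geq 0} M_d^-\otimes\Sym^{d-1}(\CC^2),\\
N_A&=\bigoplus_{d\geq 0} M_d^+\otimes\Sym^{d-1}(\CC^2)\ \oplus\ \bigoplus_{d\geq 0} M_d^-\otimes\Sym^{d}(\CC^2).
\end{align*}
\end{definition}

The following is the non-Archimedean case of \cite[Conjecture 5.1]{GGP20}.

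\begin{theorem}[Chan \cite{Ch22}] \label{thm main}
Let $M_A$ and $N_A$ be Arthur parameters for $G_{n+1}$ and $G_n$. The space $\Hom_{G_n}(\pi_M,\pi_N)$ is non-zero if and only if $M_A$ and $N_A$ are relevant.
\end{theorem}

\subsection{Reformulation in terms of Speh representations} \label{ss reform}

We use the notation of Section \ref{sec prelim}. An irreducible summand of $M_d$ corresponds to a unitarizable square-integrable representation $\St(\Delta)$, and it contributes a Speh representation $u(\Delta,d+1)$ to $\pi_M$. In this way Arthur parameters correspond bijectively to products of Speh representations. For such a product $\pi=u(\Delta_1,d_1)\times\ldots\times u(\Delta_r,d_r)$, put
\[ \pi^-=u(\Delta_1,d_1-1)\times\ldots\times u(\Delta_r,d_r-1), \]
where $u(\Delta,0)$, like the empty product, is the trivial representation $1$ of $G_0$. As in \cite[Section 1.2]{Ch22}, Definition \ref{def relevant} then says that
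\begin{equation} \label{eqn relevant}
\pi_M\cong\alpha\times\beta^- \quad\mbox{and}\quad \pi_N\cong\alpha^-\times\beta
\end{equation}
for some Arthur type representations $\alpha$ and $\beta$. Their parameters are $\bigoplus_d M_d^+\otimes\Sym^d(\CC^2)$ and $\bigoplus_d M_d^-\otimes\Sym^d(\CC^2)$.

\subsection{Outline of the proof}

Put $\pi=\pi_M$ and $\sigma=\pi_N^{\vee}$. The question is whether $\pi\otimes\sigma$ has a non-zero $G_n$-invariant linear form. The Bernstein-Zelevinsky filtration cuts $\pi\otimes\sigma$ into layers, and the $j$-th layer has the same homology as the $G_{n-j}$-representation $\nu^{1/2}\pi^{(j+1)}\otimes\sigma^{(j)}$.

For necessity, an invariant form puts a quotient of $\nu^{1/2}\pi^{(j+1)}$ in duality with a quotient of $\sigma^{(j)}$. We therefore study a quotient of a derivative of an arbitrary irreducible representation $L(\fm)$. Among its composition factors, take $L(\ft)$ for which the sum of the squares of the segment lengths is smallest. We show that $\ft$ arises from $\fm$ by shortening segments from the left, and that the multiplicities satisfy
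\begin{equation} \label{eqn key}
\ft(\Delta)\geq\min\{\fm(\Delta),\fm(\nu\Delta)\}\quad\mbox{for every segment $\Delta$}.
\end{equation}
This can be proved for one $\Delta$ at a time. Since $\nu\Delta$ and $\Delta$ can be placed next to each other in a standard module, the only representation to be examined is $L(\nu\Delta+\Delta)$. Applying the result to $\pi$ and to $\sigma$ gives two families of inequalities, which together amount to relevance.

For sufficiency, we twist $\alpha$ and $\alpha^-$ in (\ref{eqn relevant}) by the universal unramified character, with values in $R=\CC[T,T^{-1}]$. The Leibniz rule cuts the layers into smaller pieces. On all pieces but one the central characters depend on $T$, so that the homology is $R$-torsion. The remaining piece is the tensor product of a representation with its dual. Its canonical pairing extends after multiplication by a non-zero element of $R$. We then remove common factors and put $T=1$.

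\subsection{Remarks}

The proof in \cite{Ch22} removes one Speh factor at a time. It starts from the generic case, and it uses the derivatives of Speh representations computed in \cite{LM14}, auxiliary cuspidal representations, and a duality which exchanges the two groups. For necessity it also has to cancel a Speh factor. This rests on the full faithfulness of a product functor, established in \cite[Sections 8, 9 and Appendix A]{Ch22} with the help of \cite{LM16}. None of these steps is needed here. In particular the tempered case is reproved rather than quoted.

The closest earlier argument for necessity is that of Gurevich \cite{Gu22}. We take from it the plan of passing to derivatives and comparing Langlands parameters by means of the Zelevinsky order. Gurevich shows that a suitably ordered product of derivatives of Speh representations has a unique irreducible quotient with the expected parameter. This uses the criterion of \cite{LM16} for ladder representations and a theorem of Hernandez on quantum affine algebras (see \cite{GM21} for a $p$-adic proof). The inequality (\ref{eqn key}) replaces that result. Derivatives of standard modules are also used in \cite[Section 2.5]{Ch22}, in the Zelevinsky classification, to obtain a weaker necessary condition.

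For sufficiency, the idea of extending a form from one layer by homological vanishing is used in \cite{Pr18, GGP20, Ch22}. Twisting a relevant pair into general position and then specializing is part of the method of Boisseau \cite{Bo25}, and for tempered representations our twist is the variable $s$ of \cite{JPSS83}. Boisseau obtains an explicit form, by a global argument or by asymptotics of Whittaker functions. We only prove existence, and for this central characters suffice. The specialization is an instance of the semicontinuity of multiplicities studied in \cite{AS20, CF23}; we prove the case we need.

\subsection{Summary of results and structure of the paper}

The two main steps are:
\begin{enumerate}
\item the inequality (\ref{eqn key}), valid for all irreducible representations (Proposition \ref{prop leading});
\item the construction of an invariant form for a relevant pair by deformation (Proposition \ref{prop existence}).
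\end{enumerate}
Section \ref{sec prelim} states the results that we quote. Sections \ref{sec quotients} and \ref{sec family}, which are independent of each other, carry out the two steps. Section \ref{sec proof} deduces Theorem \ref{thm main}. Appendix \ref{app} recalls three standard properties of homology.

\section{Notations and Preliminaries} \label{sec prelim}

Representations are smooth and complex, and $\Alg(G)$ is the category of representations of $G$. We write $n_\pi=n$ for $\pi\in\Alg(G_n)$. The symbol $\times$ denotes normalized parabolic induction, $\ind$ denotes unnormalized compact induction, and $\pi^\vee$ is the smooth dual. Filtrations are finite, and their successive quotients are called {\it layers}. A quotient of a filtered representation inherits a filtration whose layers are quotients of the original ones.

\subsection{Derivatives and the Bernstein-Zelevinsky filtration}

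Fix a non-trivial character $\psi$ of $F$. For $0\leq j\leq n$, let $Y_j\subset G_n$ be the group of matrices
\[ y=\begin{pmatrix} I_{n-j} & * \\ & u\end{pmatrix}, \qquad u\in G_j \mbox{ upper triangular unipotent}, \]
and put $\psi_j(y)=\psi(u_{1,2}+\ldots+u_{j-1,j})$. The $j$-th derivative of $\pi\in\Alg(G_n)$ is the normalized space of twisted coinvariants
\[ \pi^{(j)}=\nu^{-j/2}\,\pi_{Y_j,\psi_j}\in\Alg(G_{n-j}). \]
It is zero by convention for other $j$. This functor is exact, commutes with twists by characters of the determinant, and does not depend on $\psi$ up to natural isomorphism. We use the following results of \cite[Sections 3.5, 4.5 and 4.14]{BZ77}.

\begin{enumerate}
\item[(D1)] Derivatives of representations of finite length have finite length.
\item[(D2)] (Leibniz rule) $(\pi_1\times\pi_2)^{(j)}$ has a filtration, natural in $\pi_1$ and $\pi_2$, with layers $\pi_1^{(i)}\times\pi_2^{(j-i)}$ for $0\leq i\leq j$.
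\item[(D3)] For $\pi\in\Alg(G_{n+1})$, the restriction $\pi|_{G_n}$ has a filtration, natural in $\pi$, with layers
\[ \ind_{G_{n-j}Y_j}^{G_n}\big(\nu^{(j+1)/2}\pi^{(j+1)}\boxtimes\psi_j\big),\qquad 0\leq j\leq n. \]
\end{enumerate}

\subsection{Segments and standard modules}

A segment is a set
\[ \Delta=[\nu^a\rho,\nu^b\rho]=\{\nu^a\rho,\nu^{a+1}\rho,\ldots,\nu^b\rho\}, \]
where $\rho$ is irreducible cuspidal and $b-a\in\mathbb Z_{\geq 0}$. Its left and right ends are $a(\Delta)=\nu^a\rho$ and $b(\Delta)=\nu^b\rho$, and $|\Delta|=b-a+1$. Let $\St(\Delta)$ be the unique irreducible quotient of $\nu^a\rho\times\ldots\times\nu^b\rho$, and put $\St(\emptyset)=1$.

The {\it center} of $\Delta$ is the real number $c(\Delta)$ for which $\nu^{-c(\Delta)}\St(\Delta)$ is unitarizable. We call $\Delta$ {\it centered} if $c(\Delta)=0$. We have $c(\Delta^\vee)=-c(\Delta)$ and $c(\nu^x\Delta)=c(\Delta)+x$ for real $x$. Extending $\Delta$ by one element on the left lowers its center by $1/2$.

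A multisegment is a formal sum $\fm=\Delta_1+\ldots+\Delta_r$ of segments; empty terms are ignored. We write $\fm(\Delta)$ for the multiplicity of $\Delta$ in $\fm$, and we put $\|\fm\|=\sum_i|\Delta_i|^2$. Call the list $\Delta_1,\ldots,\Delta_r$ {\it descending} if there are no $i<j$ with $b(\Delta_j)=\nu^k b(\Delta_i)$ for an integer $k\geq 1$. Every multisegment can be listed in this way, and the standard module
\[ \lambda(\fm)=\St(\Delta_1)\times\ldots\times\St(\Delta_r) \]
is independent of the descending list, up to isomorphism. We use the following facts.

\begin{enumerate}
\item[(L1)] $\lambda(\fm)$ has finite length and a unique irreducible quotient $L(\fm)$. The map $\fm\mapsto L(\fm)$ is a bijection from multisegments to classes of irreducible representations, and it is compatible with twists and duals. The cuspidal support of $L(\fm)$ is the union of the $\Delta_i$, with multiplicities.
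\item[(L2)] If $L(\ft)$ is a composition factor of $\lambda(\fm)$ and $\ft\neq\fm$, then $\|\ft\|>\|\fm\|$.
\item[(L3)] $\St(\nu\Delta)\times\St(\Delta)$ has length two. Its composition factors are $L(\nu\Delta+\Delta)$ and $\St(\Delta\cup\nu\Delta)\times\St(\Delta\cap\nu\Delta)$.
\item[(L4)] The non-zero derivatives of $\St([\nu^a\rho,\nu^b\rho])$ are the $\St([\nu^{a+i}\rho,\nu^b\rho])$, of order $in_\rho$, for $0\leq i\leq b-a+1$.
\end{enumerate}

Here (L1) is the Langlands classification and (L4) is \cite[Proposition 9.6]{Ze80}. Facts (L2) and (L3) come from \cite[Theorem 7.1 and Proposition 4.6]{Ze80} through the Zelevinsky involution; see \cite{Ro82, Au95}. More precisely, in (L2) the multisegment $\ft$ is obtained from $\fm$ by repeatedly replacing two linked segments by their union and intersection, and each such step increases $\|\cdot\|$.

\subsection{Speh representations}

For a centered segment $\Delta$ and $d\geq 1$, put
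\[ u(\Delta,d)=L\big(\nu^{(d-1)/2}\Delta+\nu^{(d-3)/2}\Delta+\ldots+\nu^{-(d-1)/2}\Delta\big). \]

\begin{enumerate}
\item[(S1)] If $L(\fm_1),\ldots,L(\fm_r)$ are Speh representations, their product is irreducible and isomorphic to $L(\fm_1+\ldots+\fm_r)$ \cite{Be84, Ta86}.
\item[(S2)] Let $\pi$ be of Arthur type and put $h(\pi)=n_\pi-n_{\pi^-}$. Then $\pi^{(j)}=0$ for $j>h(\pi)$, and $\pi^{(h(\pi))}\cong\nu^{-1/2}\pi^-$.
\end{enumerate}

For one Speh representation, (S2) is \cite[Theorem 8.1]{Ze80} combined with \cite[Theorem A.10]{Ta86}. The general case follows by (D2). Since $u(\Delta,d)^\vee\cong u(\Delta^\vee,d)$, the dual of an Arthur type representation $\pi$ is of Arthur type, and $(\pi^\vee)^-\cong(\pi^-)^\vee$.

Let $L(\fm)$ be of Arthur type. The next three statements are clear for one Speh representation, and so hold in general by (S1). For every segment $\Delta$,
\begin{equation} \label{eqn unimodal}
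\min\{\fm(\Delta),\fm(\nu\Delta)\}=
\begin{cases} \fm(\Delta) & \mbox{if } c(\Delta)\leq -1/2,\\ \fm(\nu\Delta) & \mbox{if } c(\Delta)\geq -1/2.\end{cases}
\end{equation}
For centered $\Delta$, the function $x\mapsto\fm(\nu^x\Delta)$ on $\mathbb R$ is even. Finally, the number of factors $u(\Delta,d)$ in $L(\fm)$ is
\begin{equation} \label{eqn count}
\fm(\nu^{(d-1)/2}\Delta)-\fm(\nu^{(d+1)/2}\Delta).
\end{equation}

\subsection{Homology of the layers}

Let $H_i(G,-)$ be the left derived functors of the functor of $G$-coinvariants on $\Alg(G)$. For $\pi\in\Alg(G_{n+1})$ and irreducible $\pi'\in\Alg(G_n)$,
\begin{equation} \label{eqn hom}
\Hom_{G_n}(\pi,\pi')\cong\Hom_{\CC}\big(H_0(G_n,\pi\otimes\pi'^{\vee}),\CC\big).
\end{equation}

Let $R$ be $\CC$ or $\CC[T,T^{-1}]$. An {\it $R$-representation} is a representation on an $R$-module by $R$-linear operators. By naturality, its derivatives and homology groups are $R$-modules, and the filtrations in (D2) and (D3) are $R$-linear. For $R=\CC$ the next lemma is well known; see \cite{Pr18}.

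\begin{lemma} \label{lem layers}
Let $\pi$ and $\sigma$ be $R$-representations of $G_{n+1}$ and $G_n$, with $\sigma$ flat over $R$. Then $\pi\otimes_R\sigma$ has a filtration by $R$-representations of $G_n$ whose layers $Q_0,\ldots,Q_n$ satisfy
\[ H_i(G_n,Q_j)\cong H_i\big(G_{n-j},\ \nu^{1/2}\pi^{(j+1)}\otimes_R\sigma^{(j)}\big) \]
as $R$-modules, for all $i$.
\end{lemma}

\begin{proof}
Tensor the filtration (D3) with $\sigma$. The layers become
\[ Q_j=\ind_{G_{n-j}Y_j}^{G_n}\big((\nu^{(j+1)/2}\pi^{(j+1)}\boxtimes\psi_j)\otimes_R\sigma\big). \]
The modulus character of $G_{n-j}Y_j$ is $\nu^j$. By Lemma \ref{lem homology}(1) and (2), the homology of $Q_j$ is the $G_{n-j}$-homology of
\[ \nu^{-j}\nu^{(j+1)/2}\pi^{(j+1)}\otimes_R\sigma_{Y_j,\psi_j^{-1}}\cong\nu^{1/2}\pi^{(j+1)}\otimes_R\sigma^{(j)}. \qedhere \]
\end{proof}

\section{Quotients of derivatives} \label{sec quotients}

In this section we prove (\ref{eqn key}) and specialize it to representations of Arthur type.

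\subsection{Truncations}

A {\it truncation} of $\Delta_1+\ldots+\Delta_r$ is a multisegment $\Delta_1'+\ldots+\Delta_r'$, where each $\Delta_i'$ is obtained from $\Delta_i$ by deleting some elements from the left (possibly none, possibly all).

\begin{lemma} \label{lem standard}
Every derivative of $\lambda(\fm)$ has a filtration whose non-zero layers are of the form $\lambda(\fs)$, with $\fs$ a truncation of $\fm$.
\end{lemma}

\begin{proof}
By (D2) and (L4), the non-zero layers are products $\St(\Delta_1')\times\ldots\times\St(\Delta_r')$. Each non-empty $\Delta_i'$ has the same right end as $\Delta_i$, so the list is still descending.
\end{proof}

\subsection{A lemma on two segments}

\begin{lemma} \label{lem two}
Let $\Delta$ be a segment, let $k\geq 0$, and put $\fm_0=k(\nu\Delta+\Delta)$. Every derivative of $L(\fm_0)$ has a filtration in which each non-zero layer is a quotient of some $\lambda(\fs)$, where $\fs$ is a truncation of $\fm_0$ with $\fs(\Delta)\geq k$.
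\end{lemma}

\begin{proof}
Put $u=L(\nu\Delta+\Delta)$ and $\rho=a(\Delta)$. We first show that $\rho$ lies in the cuspidal support of every composition factor of every derivative of $u$.

We work in the Grothendieck ring of finite length representations of all the $G_n$. Let $D_\rho(\tau)$ be obtained from $\sum_j\tau^{(j)}$ by discarding the irreducible terms with $\rho$ in their cuspidal support. Then $D_\rho$ is a ring endomorphism, by (D2) and because cuspidal supports add in products. Deleting $\rho$ from $\Delta$ leaves $\Delta\cap\nu\Delta$, and deleting $\rho$ from $\Delta\cup\nu\Delta$ leaves $\nu\Delta$. So (L4) gives
\[ D_\rho(\St(\Delta))=D_\rho(\St(\Delta\cap\nu\Delta)),\qquad D_\rho(\St(\Delta\cup\nu\Delta))=D_\rho(\St(\nu\Delta)). \]
By (L3),
\[ u=\St(\nu\Delta)\times\St(\Delta)-\St(\Delta\cup\nu\Delta)\times\St(\Delta\cap\nu\Delta). \]
Hence $D_\rho(u)=0$, which is our first assertion.

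By (S1) and a twist, $L(\fm_0)$ is the product of $k$ copies of $u$. By (D2), $\rho$ therefore occurs at least $k$ times in the cuspidal support of each composition factor of $L(\fm_0)^{(j)}$.

Now give $L(\fm_0)^{(j)}$ the filtration inherited from that of $\lambda(\fm_0)^{(j)}$ in Lemma \ref{lem standard}. A non-zero layer is a quotient of $\lambda(\fs)$ for a truncation $\fs$ of $\fm_0$, and so has $L(\fs)$ as a quotient. Thus at least $k$ segments of $\fs$ contain $\rho$. The only truncation of $\Delta$ or of $\nu\Delta$ that contains $\rho$ is $\Delta$ itself. Hence $\fs(\Delta)\geq k$.
\end{proof}

\subsection{Leading multisegments}

\begin{definition}
Let $\omega$ be a non-zero representation of finite length of some $G_n$. A multisegment $\ft$ is {\it leading} for $\omega$ if $L(\ft)$ is a composition factor of $\omega$ and $\|\ft\|$ is minimal with this property.
\end{definition}

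\begin{proposition} \label{prop leading}
Let $\fm$ be any multisegment, let $\omega$ be a non-zero quotient of $L(\fm)^{(j)}$, and let $\ft$ be leading for $\omega$. Then $\ft$ is a truncation of $\fm$, and
\[ \ft(\Delta)\geq\min\{\fm(\Delta),\fm(\nu\Delta)\}\quad\mbox{for every segment $\Delta$}. \]
\end{proposition}

\begin{proof}
Fix $\Delta$, and put $k=\min\{\fm(\Delta),\fm(\nu\Delta)\}$ and $\fm_0=k(\nu\Delta+\Delta)$. Write $\fm=\fm_1+\fm_0+\fm_2$, where $\fm_1$ consists of the segments of $\fm-\fm_0$ whose right end is $\nu^i b(\Delta)$ for some integer $i\geq 1$. Concatenating descending lists for $\fm_1$, $\fm_0$ and $\fm_2$ gives a descending list. The same holds for any truncations $\fs_1,\fs_0,\fs_2$ of these three multisegments, so that
\begin{equation} \label{eqn concat}
\lambda(\fs_1)\times\lambda(\fs_0)\times\lambda(\fs_2)\cong\lambda(\fs_1+\fs_0+\fs_2).
\end{equation}
In particular $\Sigma=\lambda(\fm_1)\times L(\fm_0)\times\lambda(\fm_2)$ is a non-zero quotient of $\lambda(\fm)$. By (L1), $L(\fm)$ is a quotient of $\Sigma$, and so $\omega$ is a quotient of $\Sigma^{(j)}$.

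Apply (D2) to $\Sigma$, then Lemma \ref{lem standard} to the outer factors and Lemma \ref{lem two} to the middle one. By (\ref{eqn concat}), we obtain a filtration of $\omega$ in which each non-zero layer is a quotient of some $\lambda(\fs)$, where $\fs$ is a truncation of $\fm$ with $\fs(\Delta)\geq k$.

Choose a layer having $L(\ft)$ as a composition factor, and let $\fs$ be its multisegment. The layer has $L(\fs)$ as a quotient, so $\|\ft\|\leq\|\fs\|$ because $\ft$ is leading. Since $L(\ft)$ is a composition factor of $\lambda(\fs)$, (L2) forces $\ft=\fs$. Thus $\ft$ is a truncation of $\fm$ and $\ft(\Delta)\geq k$. The multisegment $\ft$ was given before $\Delta$ was chosen, so this proves the proposition.
\end{proof}

\begin{corollary} \label{cor arthur}
In Proposition \ref{prop leading}, suppose that $L(\fm)$ is of Arthur type. Then, for every centered segment $\Delta$ and every real $x\geq 0$,
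\begin{enumerate}
\item $\ft(\nu^{x-1/2}\Delta)\geq\fm(\nu^{x+1/2}\Delta)$;
\item $\ft(\nu^{-x}\Delta)\leq\fm(\nu^{-x}\Delta)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) follows from Proposition \ref{prop leading} and the second case of (\ref{eqn unimodal}).

For (2), let $\Delta_i$ be the segment obtained by extending $\nu^{-x}\Delta$ by $i$ elements on the left. A segment that truncates to some $\Delta_i$ is itself one of $\Delta_0,\Delta_1,\ldots$. Since $\ft$ is a truncation of $\fm$, it follows that
\[ \sum_{i\geq 0}\ft(\Delta_i)\leq\sum_{i\geq 0}\fm(\Delta_i). \]
For $i\geq 1$ we have $c(\Delta_i)=-x-i/2\leq -1/2$. So $\ft(\Delta_i)\geq\fm(\Delta_i)$, by Proposition \ref{prop leading} and the first case of (\ref{eqn unimodal}). Subtracting these terms leaves $\ft(\Delta_0)\leq\fm(\Delta_0)$.
\end{proof}

\begin{example}
Let $\Delta=[\nu^{-1/2},\nu^{1/2}]$, and let $\sigma$ be the product of $\St(\Delta)$ with the trivial representation of $G_2$. By (D2), $\nu^{1/2}\times\nu^{-1/2}$ is a layer of $\sigma^{(2)}$, so $\St(\Delta)$ is a composition factor of $\sigma^{(2)}$. It is not a quotient of $\sigma^{(2)}$. Indeed, the multisegment of $\sigma$ contains $\{\nu^{-1/2}\}$ and $\{\nu^{1/2}\}$, so a leading multisegment of any non-zero quotient must contain $\{\nu^{-1/2}\}$.
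\end{example}

\section{Invariant forms in a family} \label{sec family}

In this section $R=\CC[T,T^{-1}]$. An {\it invariant form} on an $R$-representation $V$ of $G=G_m$ is an $R$-linear map $H_0(G,V)\rightarrow R$.

\subsection{Extending a form from one layer}

Call $V$ {\it negligible} if some non-zero element of $R$ annihilates both $H_0(G,V)$ and $H_1(G,V)$. By the long exact sequence, an $R$-representation having a filtration with negligible layers is negligible.

\begin{lemma} \label{lem extend}
Let $V$ be an $R$-representation of $G$.
\begin{enumerate}
\item If a central element of $G$ acts on $V$ by $cT^e$, with $c\in\CC^\times$ and $e\neq 0$, then $V$ is negligible.
\item Suppose that $V$ has a filtration in which one layer has a non-zero invariant form and all other layers are negligible. Then $V$ has a non-zero invariant form.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma \ref{lem homology}(3), $cT^e-1$ annihilates the homology of $V$.

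(2) Let $V'\subset V$ be the step of the filtration whose top layer is the given one. Then $V'$ has a non-zero invariant form $\ell$, and $V/V'$ is negligible. Choose $r\neq 0$ in $R$ annihilating both ends of the exact sequence
\[ H_1(G,V/V')\longrightarrow H_0(G,V')\stackrel{\iota}{\longrightarrow} H_0(G,V)\longrightarrow H_0(G,V/V'). \]
As $R$ is a domain, $\ell$ vanishes on the kernel of $\iota$. So it defines a map $\bar\ell$ on the image of $\iota$, and this image contains $rH_0(G,V)$. The invariant form $v\mapsto\bar\ell(rv)$ on $V$ is non-zero, because its composition with $\iota$ is $r\ell$.
\end{proof}

\subsection{Deforming a relevant pair}

Let $\varpi$ be a uniformizer of $F$. Define $\chi:G_m\rightarrow R^\times$ by $\chi(g)=T^{\mathrm{val}(\det g)}$, where $\mathrm{val}(\varpi)=1$. For $\tau\in\Alg(G_m)$, let $\chi^{\pm1}\tau$ be the $R$-representation on $R\otimes\tau$ in which $g$ acts by $\chi(g)^{\pm 1}\otimes\tau(g)$.

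For another complex representation $\tau'$, the $R$-representation $\chi^{\pm1}\tau\times\tau'$ is torsion-free, hence flat over $R$. By exactness of induction, its reduction modulo $T-1$ is $\tau\times\tau'$. If $\tau$ and $\tau'$ are irreducible, then the scalar matrix $\varpi$ acts on it by an element of $\CC^\times T^{\pm n_\tau}$.

\begin{proposition} \label{prop existence}
Let $\alpha$ and $\beta$ be of Arthur type, and suppose that $\pi=\alpha\times\beta^-$ and $\pi'=\alpha^-\times\beta$ are representations of $G_{n+1}$ and $G_n$. Then $\Hom_{G_n}(\pi,\pi')\neq 0$.
\end{proposition}

\begin{proof}
Put $h=h(\beta)$. Since $h(\alpha)-h(\beta)=n_\pi-n_{\pi'}=1$, we have $h(\alpha)=h+1$. Set
\[ \pi_R=\chi\alpha\times\beta^-,\qquad \sigma_R=\chi^{-1}(\alpha^-)^\vee\times\beta^\vee,\qquad E_j=\nu^{1/2}\pi_R^{(j+1)}\otimes_R\sigma_R^{(j)}. \]
By (D2) and flatness, $E_j$ has a filtration with layers
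\[ E_{j,a,b}=\nu^{1/2}\Big(\chi\alpha^{(a)}\times(\beta^-)^{(j+1-a)}\Big)\otimes_R\Big(\chi^{-1}((\alpha^-)^\vee)^{(b)}\times(\beta^\vee)^{(j-b)}\Big), \]
for $0\leq a\leq j+1$ and $0\leq b\leq j$. By (S2), such a layer is zero unless $a\leq h+1$ and $j-b\leq h$, and we assume these inequalities.

Using (D1), filter $E_{j,a,b}$ further by composition series of the four derivatives appearing in it. On each resulting layer the scalar matrix $\varpi$ acts by an element of $\CC^\times T^e$, where
\[ e=(n_\alpha-a)-(n_{\alpha^-}-b)=(h+1-a)+b. \]
By Lemma \ref{lem extend}(1), $E_{j,a,b}$ is negligible unless $e=0$, that is, unless $a=h+1$ and $b=0$. In that case $a\leq j+1$ and $j-b\leq h$ force $j=h$. So every $E_{j,a,b}$ other than $E_{h,h+1,0}$ is negligible.

By (S2), applied to $\alpha$ and to $\beta^\vee$,
\[ E_{h,h+1,0}\cong\Big(\chi\alpha^-\times\nu^{1/2}\beta^-\Big)\otimes_R\Big(\chi^{-1}(\alpha^-)^\vee\times(\nu^{1/2}\beta^-)^\vee\Big). \]
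The two factors are induced from the same parabolic subgroup $P$ of $G_{n-h}$, and the inducing representations have a canonical invariant pairing with values in $R$. Hence
\[ f\otimes f'\longmapsto\int_{P\backslash G_{n-h}}\langle f(g),f'(g)\rangle\,dg \]
is an invariant form on $E_{h,h+1,0}$. The integral is a finite sum, so it takes values in $R$. The form is non-zero, since modulo $T-1$ it is the usual pairing of $\alpha^-\times\nu^{1/2}\beta^-$ with its dual.

Lemma \ref{lem extend}(2) now shows that $E_h$ has a non-zero invariant form, while $E_j$ is negligible for $j\neq h$. By Lemma \ref{lem layers}, the same statements hold for the layers $Q_h$ and $Q_j$ of $V=\pi_R\otimes_R\sigma_R$. A second application of Lemma \ref{lem extend}(2) gives a non-zero $G_n$-invariant $R$-linear map $\ell:V\rightarrow R$.

The image of $\ell$ is a non-zero principal ideal. After dividing by a generator, we may assume that $\ell$ is surjective. Its reduction modulo $T-1$ is then a non-zero $G_n$-invariant linear form on
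\[ V/(T-1)V\cong(\alpha\times\beta^-)\otimes((\alpha^-)^\vee\times\beta^\vee)\cong\pi\otimes\pi'^{\vee}. \]
We conclude by (\ref{eqn hom}).
\end{proof}

\section{Proof of Theorem \ref{thm main}} \label{sec proof}

By Section \ref{ss reform}, Theorem \ref{thm main} is the equivalence of (1) and (3) below. Condition (2) is what one obtains by solving the relations of Definition \ref{def relevant} for the $M_d^{\pm}$. We claim no novelty for this reading of relevance; compare \cite[Sections 3 and 4]{GGP20} and \cite{CC25}.

\begin{theorem}
Let $\pi=L(\fm)$ and $\pi'=L(\fn)$ be Arthur type representations of $G_{n+1}$ and $G_n$. The following are equivalent.
\begin{enumerate}
\item $\Hom_{G_n}(\pi,\pi')\neq 0$.
\item For every centered segment $\Delta$ and every real $x\geq 0$,
\[ \fm(\nu^{x+1/2}\Delta)\leq\fn(\nu^x\Delta)\quad\mbox{and}\quad\fn(\nu^{x+1/2}\Delta)\leq\fm(\nu^x\Delta). \]
\item $\pi\cong\alpha\times\beta^-$ and $\pi'\cong\alpha^-\times\beta$ for some $\alpha$ and $\beta$ of Arthur type.
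\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$. Put $\sigma=\pi'^{\vee}=L(\fn^\vee)$, which is of Arthur type. By (\ref{eqn hom}), $H_0(G_n,\pi\otimes\sigma)\neq 0$. So one of the layers in Lemma \ref{lem layers}, with $R=\CC$, has non-zero coinvariants. Thus for some $j$ there is a non-zero invariant pairing between $\nu^{1/2}\pi^{(j+1)}$ and $\sigma^{(j)}$. Both representations have finite length, and are therefore admissible. Dividing by the two kernels of the pairing, we get non-zero quotients $\omega$ of $\pi^{(j+1)}$ and $\omega'$ of $\sigma^{(j)}$ with
\[ \omega'\cong(\nu^{1/2}\omega)^\vee. \]
Choose $\ft$ leading for $\omega$. Twists and duals preserve $\|\cdot\|$, so $\ft'=(\nu^{1/2}\ft)^\vee$ is leading for $\omega'$. Corollary \ref{cor arthur} applies both to $(\fm,\ft)$ and to $(\fn^\vee,\ft')$. For centered $\Delta$ and $x\geq 0$, it gives
\begin{gather*}
\fm(\nu^{x+1/2}\Delta)\ \leq\ \ft(\nu^{x-1/2}\Delta)\ =\ \ft'(\nu^{-x}\Delta^\vee)\ \leq\ \fn^\vee(\nu^{-x}\Delta^\vee),\\
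\fn^\vee(\nu^{x+1/2}\Delta^\vee)\ \leq\ \ft'(\nu^{x-1/2}\Delta^\vee)\ =\ \ft(\nu^{-x}\Delta)\ \leq\ \fm(\nu^{-x}\Delta).
\end{gather*}
These are the inequalities in (2), because $\fn^\vee(\nu^y\Delta^\vee)=\fn(\nu^{-y}\Delta)$ and both $\fm(\nu^y\Delta)$ and $\fn(\nu^y\Delta)$ are even in $y$.

$(2)\Rightarrow(3)$. For centered $\Delta$ and $d\geq 1$, define
\begin{align*}
p(\Delta,d)&=\fm(\nu^{(d-1)/2}\Delta)-\fn(\nu^{d/2}\Delta),\\
q(\Delta,d)&=\fn(\nu^{(d-1)/2}\Delta)-\fm(\nu^{d/2}\Delta).
\end{align*}
These integers are non-negative by (2), and almost all of them are zero. Let $\alpha$ and $\beta$ be the products of Speh representations in which $u(\Delta,d)$ occurs $p(\Delta,d)$ and $q(\Delta,d)$ times respectively. The number of factors $u(\Delta,d)$ in $\alpha\times\beta^-$ is
\[ p(\Delta,d)+q(\Delta,d+1)=\fm(\nu^{(d-1)/2}\Delta)-\fm(\nu^{(d+1)/2}\Delta), \]
and the number in $\alpha^-\times\beta$ is
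\[ p(\Delta,d+1)+q(\Delta,d)=\fn(\nu^{(d-1)/2}\Delta)-\fn(\nu^{(d+1)/2}\Delta). \]
By (\ref{eqn count}) and (S1), $\alpha\times\beta^-\cong\pi$ and $\alpha^-\times\beta\cong\pi'$.

$(3)\Rightarrow(1)$. This is Proposition \ref{prop existence}.
\end{proof}

\appendix

\section{Some homological algebra} \label{app}

For a closed subgroup $H$ of $G_n$, the representations $\ind_K^H 1$, with $K$ compact and open in $H$, are projective generators of $\Alg(H)$. So the functors $H_i(H,-)$ are defined. The following facts are standard, and we include the proofs for convenience.

\begin{lemma} \label{lem homology}
Let $G=G_n$ and $H=G_{n-j}Y_j$, and let $\delta=\nu^j$ be the modulus character of $H$. For all $i$:
\begin{enumerate}
\item $H_i(G,\ind_H^G(\delta E))\cong H_i(H,E)$, naturally in $E\in\Alg(H)$;
\item $H_i(H,E)\cong H_i(G_{n-j},E_{Y_j})$, naturally in $E\in\Alg(H)$;
\item the action of a central element of $G$ on $V\in\Alg(G)$ induces the identity on $H_i(G,V)$.
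\end{enumerate}
\end{lemma}

\begin{proof}
For $i=0$, (2) and (3) are clear. The map in (1) is integration over $H\backslash G$, and it is an isomorphism by Frobenius reciprocity \cite[Proposition 2.29]{BZ76}.

To obtain (1) and (2) for all $i$, apply the case $i=0$ to a projective resolution of $E$. This is legitimate because the functors $E\mapsto\ind_H^G(\delta E)$ and $E\mapsto E_{Y_j}$ are exact \cite[Sections 2.25 and 2.35]{BZ76} and preserve projectives. Indeed, the first commutes with direct sums and sends $\ind_K^H1$ to $C_c^\infty(K\backslash G)$, a direct summand of the projective representation $C_c^\infty(G)$. The second is left adjoint to inflation, which is exact.

For (3), the action of the central element on a projective resolution of $V$ lifts its action on $V$, and it becomes the identity on coinvariants.
\end{proof}

\end{document}
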